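\documentclass[pra,aps,twocolumn,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{{\bf 1}}
\newcommand{\QED}{\hfill$\square$\par\vspace{3pt}}

\begin{document}

\title{Conditional entropies of undistillable states and their distance from separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Undistillable states are known to have non-negative conditional R\'enyi and Tsallis entropies and to be majorized by their reductions. We prove that these inequalities hold with a remainder that measures entanglement. If a state cannot be distilled from a single copy, then its conditional von Neumann entropy $S(B|A)$ is at least $E^2/(72d)$, where $E$ is the Bures measure of entanglement and $d$ is the dimension of $B$. The dimension of $A$ does not enter. For the corresponding distance from the $k$-extendible states we obtain a linear bound that involves no dimension at all. Entangled states are therefore distillable up to an explicit positive value of the conditional entropy. Moreover, the separability of undistillable states of minimal rank is shown to be stable.
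\end{abstract}

\maketitle

\section{Introduction}

A classical system has at least as much entropy as any of its parts, and equality means that the part determines the whole. In quantum theory the inequality can fail, and its failure was recognized early as a signature of entanglement \cite{entropic}. Vollbrecht and Wolf \cite{VW} showed that it signals more: a negative conditional R\'enyi or Tsallis entropy of any order $\alpha\geq0$ implies a violation of the reduction criterion, and hence distillability. Hiroshima \cite{Hiroshima} strengthened this by deriving the majorization criterion of Nielsen and Kempe \cite{NK} from the reduction criterion.

These theorems determine the sign of the conditional entropy. The boundary case is also understood. A state whose rank equals that of a reduction is separable if it has a positive partial transpose \cite{HLVC}, and distillable otherwise \cite{CD}. Together with Hiroshima's theorem this implies that undistillable states with vanishing conditional von Neumann entropy are separable. We refer to Hayashi and Chen \cite{HC}, and to Ref.~\cite{biPPT} for later applications. The arguments rest on exact rank conditions, which an arbitrarily small perturbation destroys. Compactness gives some form of stability in fixed dimensions, but we are not aware of any explicit bound, or of one that is uniform in the size of the conditioning system.

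The main purpose of this paper is to prove such a bound. In Sec.~\ref{main} we show that the conditional entropies of an undistillable state are bounded from below by faithful measures of entanglement, and we add a remainder of the same kind to the majorization inequalities. In Sec.~\ref{examples} we apply the result to states of low rank, show that it does not follow from the reduction criterion, and discuss how far it is sharp.

\section{Preliminaries on distillability criteria}

Let $\rho$ be a state on a finite dimensional space ${\cal H}_A\otimes{\cal H}_B$, and let $d=\dim{\cal H}_B$. We restrict ${\cal H}_A$ to the support of $\rho_A$ and denote its dimension by $n$. Operators and maps on one factor act as the identity on the other. Logarithms are natural, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For an operator $X$ on the composite space and vectors $\varphi,\chi\in{\cal H}_B$ we write $X_{\varphi\chi}=\langle\varphi|X|\chi\rangle$, which is an operator on the first factor. The indices $i,j$ refer to a fixed orthonormal basis of ${\cal H}_B$.

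The state is {\it one-copy undistillable} if $\langle\psi|\rho^{T_B}|\psi\rangle\geq0$ for all $\psi$ of Schmidt rank at most two \cite{BE,NPT}. This property is preserved by local filters. Inserting $\psi=x\otimes\bar\chi-y\otimes\bar\varphi$ gives
\begin{equation}\label{block}
2\,{\rm Re}\langle x|\rho_{\varphi\chi}|y\rangle\leq
\langle x|\rho_{\chi\chi}|x\rangle+\langle y|\rho_{\varphi\varphi}|y\rangle
\end{equation}
for all $x,y\in{\cal H}_A$ and $\varphi,\chi\in{\cal H}_B$. Taking $(x,y,\varphi,\chi)=(x_i,x_j,|i\rangle,|j\rangle)$ and summing over $i,j$ yields the {\it reduction criterion} $\rho\leq\rho_A\otimes\id$ \cite{red}.

The conditional R\'enyi and Tsallis entropies are defined, as in Ref.~\cite{VW}, by
\begin{equation}
S_\alpha(B|A;\rho)=\frac{\log Q_\alpha}{1-\alpha},\quad
T_\alpha(B|A;\rho)=\frac{1-Q_\alpha}{\alpha-1},
\end{equation}
where $Q_\alpha=\tr\rho^\alpha/\tr\rho_A^\alpha$. At $\alpha=1$ both become the conditional von Neumann entropy, and $Q_0$ is the ratio of the ranks. The known implications are
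\begin{equation}\label{chain}
\begin{array}{c}
\rho\mbox{ separable}\ \Rightarrow\ \rho^{T_B}\geq0\ \Rightarrow\ \rho\mbox{ undistillable}\\
\Downarrow\\
\rho\mbox{ one-copy undistillable}\\
\Downarrow\\
\rho\leq\rho_A\otimes\id\ \Rightarrow\ \rho\prec\rho_A\ \Rightarrow\ S_\alpha(B|A;\rho)\geq0 .
\end{array}
\end{equation}

We quantify entanglement by half the squared Bures distance from the separable states \cite{VP},
\begin{equation}
E(\rho)=1-\max_{\sigma\ {\rm separable}}\big\|\sqrt\rho\sqrt\sigma\big\|_1 .
\end{equation}
A state is {\it $k$-extendible} if it is the $AB_1$ marginal of a state on $AB_1\ldots B_k$ that is invariant under permutations of the $B_m$. We define $E_k(\rho)$ like $E(\rho)$, with the maximum taken over $k$-extendible states. A state is separable iff it is $k$-extendible for all $k$ \cite{DPS}. Hence each of the two entries in
\begin{equation}\label{rem}
R(\rho)=\max\left\{\frac{E(\rho)^2}{72\,d},\ \sup_{k\geq1}\frac{2E_k(\rho)}{9k}\right\}
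\end{equation}
is strictly positive iff $\rho$ is entangled.

\section{Conditional entropies}\label{main}

An entropy of order $\alpha\neq1$ gives the eigenvalues of $\rho_A$ a different weight than the state does. Accordingly we introduce the locally filtered states
\begin{equation}
\rho^{(\alpha)}=\rho_A^{(\alpha-1)/2}\,\rho\,\rho_A^{(\alpha-1)/2}\big/\tr\rho_A^\alpha .
\end{equation}
The filter is invertible, so $\rho^{(\alpha)}$ is entangled iff $\rho$ is.

\vspace{3pt}{\bf Theorem 1 }{\it Let $\rho$ be one-copy undistillable. Then
\begin{equation}\label{vN}
S_1(B|A;\rho)\geq R(\rho).
\end{equation}
More generally, for every $0\leq\alpha<\infty$,
\begin{equation}\label{all}
S_\alpha(B|A;\rho),\ T_\alpha(B|A;\rho)\ \geq\ \frac{R(\rho^{(\alpha)})}{\max\{1,\alpha-1\}} .
\end{equation}}

In particular, every state with $S_1(B|A;\rho)<R(\rho)$ is distillable from a single copy. Since the hypothesis is symmetric, the same statements hold with $A$ and $B$ exchanged.

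The proof occupies the next three subsections. We first bound all the entropies by one quadratic quantity. If this quantity is small, then $A$ can emit many systems that are each strongly correlated with $B$. These systems provide the extensions, and measuring them provides a separable approximation.

\subsection{Conditional purity}

Assume the reduction criterion and put
\begin{equation}
a=\rho_A,\qquad W=a^{-1/2}\rho\,a^{-1/2},
\end{equation}
so that $0\leq W\leq\id$ and $\tr_BW=\id$. Factorize $W=KK^*$ with an injective $K:{\cal H}'\to{\cal H}_A\otimes{\cal H}_B$. Write $K_\varphi=\langle\varphi|K$, so that $W_{\varphi\chi}=K_\varphi K_\chi^*$. Then
\begin{equation}
\Phi(X)=K^*(X\otimes\id)K=\sum_iK_i^*XK_i
\end{equation}
is a channel from ${\cal H}_A$ to ${\cal H}'$ with $\Phi(\id)=K^*K\leq\id$. The state $b=\Phi(a)$ is invertible and has the same non-zero eigenvalues as $\rho$.

We define the {\it conditional purity} and its defect by
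\begin{equation}\label{purity}
p(\rho)=\tr\rho W=\|\Phi(a^{1/2})\|_2^2,\quad \delta(\rho)=1-p(\rho).
\end{equation}
Clearly $0<p\leq1$. The quantity $-\log p$ is the sandwiched conditional entropy of order two \cite{sandwich}. For any state $c$ on ${\cal H}_A$, the locally filtered state $c^{1/2}Wc^{1/2}$ has reduction $c$ and conditional purity $\|\Phi(c^{1/2})\|_2^2$.

\vspace{3pt}{\bf Lemma 1 }{\it If $\rho\leq\rho_A\otimes\id$, then $S_\alpha(B|A;\rho)$ and $T_\alpha(B|A;\rho)$ are at least $\delta(\rho^{(\alpha)})/\max\{1,\alpha-1\}$ for all $0\leq\alpha<\infty$.}\vspace{3pt}

{\it Proof: } Let $a_r,|r\rangle$ and $b_s,|s\rangle$ be the eigenvalues and eigenvectors of $a$ and $b$. The matrix $\kappa_{rs}=\langle s|\Phi(|r\rangle\langle r|)|s\rangle\geq0$, which is the one used in Ref.~\cite{Hiroshima}, satisfies
\[
\sum_s\kappa_{rs}=1,\quad\sum_r\kappa_{rs}\leq1,\quad\sum_ra_r\kappa_{rs}=b_s .
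\]
Let the random variable $u$ take the value $b_s/a_r$ with probability $a_r^\alpha\kappa_{rs}/\tr a^\alpha$. Abbreviate $Q=Q_\alpha$, $S=S_\alpha(B|A;\rho)$ and $p=p(\rho^{(\alpha)})$. Then $\langle u^{\alpha-1}\rangle=Q$ and $\langle u^\alpha\rangle\leq Q$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\langle u^{\alpha/2}\rangle=\frac{\tr\big[b^{\alpha/2}\Phi(a^{\alpha/2})\big]}{\tr a^\alpha}\leq\sqrt{Qp}.
\end{equation}

For $\alpha\leq2$ we note that the power mean of $u$ of order $\alpha-1$ equals $e^{-S}$. This includes $\alpha=1$, where $\langle\log u\rangle=-S$. Since $\alpha/2\geq\alpha-1$, monotonicity of power means gives $\langle u^{\alpha/2}\rangle\geq e^{-\alpha S/2}$. With $Q=e^{(1-\alpha)S}$, Eq.~(\ref{CS}) becomes
\begin{equation}\label{pS}
p\geq e^{-S}.
\end{equation}
Hence $S\geq0$, and both $S$ and $T_\alpha=\int_0^Se^{(1-\alpha)v}dv$ are at least $1-e^{-S}\geq1-p$.

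For $\alpha>2$, H\"older's inequality gives
\[
Q=\langle u^{\alpha-1}\rangle\leq\langle u^{\alpha/2}\rangle^{2/\alpha}\,Q^{1-2/\alpha}.
\]
Thus $\langle u^{\alpha/2}\rangle\geq Q$, and $p\geq Q$ by Eq.~(\ref{CS}). The claim follows from $-\log Q\geq1-Q\geq1-p$. \QED

\subsection{Repeated recovery}

Consider the Petz recovery channel \cite{Petz} of $\Phi$ and the resulting channel on $A$,
\begin{equation}
\Psi(Y)=a^{1/2}\Phi^*(b^{-1/2}Yb^{-1/2})a^{1/2},\quad\Lambda=\Psi\circ\Phi .
\end{equation}
The following lemma is the central estimate. It is the only place where we need more than the reduction criterion.

\vspace{3pt}{\bf Lemma 2 }{\it If $\rho$ is one-copy undistillable, then for all integers $m\geq0$
\begin{equation}\label{slow}
\tr\big[W\Lambda^m(\rho)\big]\geq1-(9m+1)\,\delta(\rho).
\end{equation}}

{\it Proof: } We use the Hilbert--Schmidt form of the Petz map (cf.~\cite{CreeSorce}). Put
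\[
C(X)=b^{-1/4}\Phi(a^{1/4}Xa^{1/4})b^{-1/4},\quad\xi=a^{1/4}Wa^{1/4}.
\]
Then $C^*C(X)=a^{-1/4}\Lambda(a^{1/4}Xa^{1/4})a^{-1/4}$. So $C^*C$ is positive semi-definite and similar to a channel, and its spectrum lies in $[0,1]$. The left side of (\ref{slow}) equals $\langle\xi,(C^*C)^m\xi\rangle$, and $\|\xi\|_2^2=p$. Since $1-t^m\leq m(1-t)$ on $[0,1]$, it suffices to prove
\begin{equation}\label{goal}
\|C(\xi)\|_2^2\geq p-9\delta=10p-9 .
\end{equation}
We do this in three steps.

First let $M=\Phi(a^{1/2})$ and fix $\varphi\in{\cal H}_B$ and $e\in{\cal H}'$. Apply Eq.~(\ref{block}) with $\chi=|i\rangle$ and $y=K_ie$, and sum over $i$. Since $\sum_i\rho_{\varphi i}K_i=a^{1/2}K_\varphi M$, we obtain
\[
2\,{\rm Re}\langle x|a^{1/2}K_\varphi M|e\rangle\leq\langle x|a|x\rangle+\langle e|\Phi(\rho_{\varphi\varphi})|e\rangle .
\]
The choice $x=a^{-1/2}K_\varphi Me$ leads to the operator inequality
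\begin{equation}\label{key}
\Phi(\rho_{\varphi\varphi})\geq MK_\varphi^*K_\varphi M .
\end{equation}

In the second step let $X=C(\xi)$ and $\zeta=b^{1/4}K_\varphi^*K_\varphi b^{1/4}$. We have $X_{\varphi\varphi}=b^{-1/4}\Phi(\rho_{\varphi\varphi})b^{-1/4}$, so Eq.~(\ref{key}) gives
\begin{align}
\|X_{\varphi\varphi}\|_2^2&\geq2\,\tr(\zeta X_{\varphi\varphi})-\|\zeta\|_2^2\nonumber\\
&\geq2\|K_\varphi MK_\varphi^*\|_2^2-\|K_\varphi b^{1/2}K_\varphi^*\|_2^2 .\nonumber
\end{align}
Average this over a standard complex Gaussian vector $\varphi$. For hermitian $Y$ the mean of $\|Y_{\varphi\varphi}\|_2^2$ is $\|Y\|_2^2+\|\tr_BY\|_2^2$. Using $\tr_BX=b^{1/2}$ and $\tr_B(KYK^*)=\Phi^*(Y)$, we find
\begin{align}
\|X\|_2^2+1\geq{}&2\|KMK^*\|_2^2+2\|\Phi^*(M)\|_2^2\nonumber\\
&-\|Kb^{1/2}K^*\|_2^2-\|\Phi^*(b^{1/2})\|_2^2 .\label{four}
\end{align}

In the last step we estimate these four terms. Since $K$ is a contraction, $\|Kb^{1/2}K^*\|_2^2\leq1$. The Schwarz inequality for the unital map $\Phi^*$ gives
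\[
\|\Phi^*(b^{1/2})\|_2^2\leq\tr\,\Phi^*(b)=\tr[b\,\Phi(\id)]\leq1 .
\]
From $\tr[a^{1/2}\Phi^*(M)]=\tr M^2=p$ and $\|a^{1/2}\|_2=1$ we get $\|\Phi^*(M)\|_2^2\geq p^2\geq2p-1$.

It remains to treat $KMK^*=Wa^{1/2}W$. Let $w_r,|r\rangle$ now denote the eigenvalues and eigenvectors of $W$, and put $g_{rs}=|\langle r|a^{1/2}\otimes\id|s\rangle|^2$. Then
\[
\sum_{r,s}w_rg_{rs}=\sum_{r,s}w_sg_{rs}=1,\quad\sum_{r,s}w_rw_sg_{rs}=p .
\]
The arithmetic-geometric mean inequality $w_r^2w_s^2+w_r+w_s\geq3w_rw_s$ therefore implies
\[
\|KMK^*\|_2^2=\sum_{r,s}w_r^2w_s^2g_{rs}\geq3p-2 .
\]
Altogether the right side of (\ref{four}) is at least $10p-8$, which proves (\ref{goal}). \QED

\subsection{Extendible and separable approximations}

We need two further lemmas. The first turns an overlap into a fidelity. As in the theory of recovery maps \cite{Wilde}, this is done by complex interpolation, at the price of a local rotation.

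\vspace{3pt}{\bf Lemma 3 }{\it Let $\rho\leq a\otimes\id$, and let $0\leq D\leq\id$ with $\tr_BD=\id$. Then the states $\sigma_t=a^{1/2-it}Da^{1/2+it}$, $t\in\mathbb R$, satisfy
\[
\sup_t\big\|\sqrt\rho\sqrt{\sigma_t}\big\|_1\geq\tr\rho D .
\]}

{\it Proof: } The entire function $f(z)=\tr(\rho\,a^{1/2-z}Da^{z-1/2})$ is bounded on the strip $0\leq{\rm Re}\,z\leq1$, and $f(1/2)=\tr\rho D$. On the boundary, $f(1+it)=\overline{f(it)}$ and
\[
f(it)=\tr\big[(\sqrt\rho\sqrt{\sigma_t})(\sqrt{\sigma_t}\,a^{-1/2})(a^{-1/2}\sqrt\rho)\big].
\]
The last two factors are contractions because $\sigma_t,\rho\leq a\otimes\id$. Thus $|f(it)|\leq\|\sqrt\rho\sqrt{\sigma_t}\|_1$, and the three-lines theorem gives the claim. \QED

The second lemma concerns $k$ further $d$-dimensional systems $B_1,\ldots,B_k$ and the operator
\begin{equation}
\Omega=\sum_{m=1}^k\sum_{i,j}|i\rangle\langle j|_{B_m}\otimes|i\rangle\langle j|_B .
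\end{equation}
The measurement in its proof is Keyl's \cite{Keyl}.

\vspace{3pt}{\bf Lemma 4 }{\it For $d\geq2$ there are a POVM $N(ds)$ on $B_1\ldots B_k$ and unit vectors $\varphi_s\in{\cal H}_B$ such that
\begin{equation}\label{meas}
\int N(ds)\otimes|\varphi_s\rangle\langle\varphi_s|\geq\frac2k\,\Omega-\Big(1+\frac{2(d-1)}k\Big)\id .
\end{equation}}

{\it Proof: } Let $U\in U(d)$ act as $U^{\otimes k}$ on $B_1\ldots B_k$ and as $\bar U$ on $B$. Decompose the first space into irreducible subspaces $V_\mu$, labelled by partitions $\mu$ of $k$. The operator $\Omega$ leaves each $V_\mu\otimes{\cal H}_B$ invariant, so we may treat one of them at a time.

We use two standard facts \cite{GW}. The space $V_\mu\otimes{\cal H}_B$ is the multiplicity-free sum of the $V_{\mu-e_l}$ for which $\mu-e_l$ is non-increasing, where $e_l$ is the $l$th unit vector. The quadratic Casimir operator takes the value $c(\mu)=\sum_l\mu_l(\mu_l+d+1-2l)$ on $V_\mu$.

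On $V_\mu\otimes{\cal H}_B$ the Casimir operator equals $c(\mu)+d-2\Omega$. Hence $\Omega=\mu_l+d-l$ on $V_{\mu-e_l}$. Let $\Pi$ be the projector onto the summand $l=1$, with $\Pi=0$ if this summand is absent. Since $\mu_1\leq k$, and $\mu_l\leq k/2$ for $l\geq2$, we have
\begin{equation}\label{Om}
\Omega\leq(k/2+d-1)\id+(k/2)\,\Pi .
\end{equation}

Let $v_\mu$ be a highest weight unit vector. On $V_\mu$ we use the POVM $(\dim V_\mu)\,U|v_\mu\rangle\langle v_\mu|U^*dU$, with $dU$ the Haar measure, and the vectors $\varphi_U=\bar U|1\rangle$. The resulting operator $\Theta$ on the left of (\ref{meas}) is positive and invariant, so it is a non-negative scalar on each summand. By (\ref{Om}) it suffices to show that this scalar is one on $V_\nu$, where $\nu=\mu-e_1$, whenever this summand is present.

There is an isometric intertwiner $\iota:V_\mu\to V_\nu\otimes\mathbb C^d$ with $\iota v_\mu=v_\nu\otimes|1\rangle$. The map
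\[
\eta(w)=\sum_i\iota^*(w\otimes|i\rangle)\otimes|i\rangle
\]
intertwines $V_\nu$ with $V_\mu\otimes{\cal H}_B$. It satisfies $\tr\,\eta^*\eta=\dim V_\mu$ and $\eta^*(v_\mu\otimes|1\rangle)=v_\nu$. Applying Schur's lemma twice gives
\begin{align*}
\eta^*\Theta\eta&=\dim V_\mu\int U|v_\nu\rangle\langle v_\nu|U^*dU\\
&=\frac{\dim V_\mu}{\dim V_\nu}\,\id=\eta^*\eta ,
\end{align*}
as required. \QED

We can now compare the defect $\delta$ with the remainder (\ref{rem}). The idea of building extensions by iterating a recovery map is due to Li and Winter \cite{LW}, who used it for the squashed entanglement.

\vspace{3pt}{\bf Theorem 2 }{\it Every one-copy undistillable state satisfies $\delta(\rho)\geq R(\rho)$.}\vspace{3pt}

Applied to $\rho^{(\alpha)}$ and combined with Lemma 1, this proves Thm.~1.

{\it Proof: } The case $d=1$ is trivial, so let $d\geq2$. Apply to $A$ the isometry $x\mapsto\sum_iK_i^*x\otimes|i\rangle$, followed by $\Psi$ on ${\cal H}'$. This operation returns $A$ and emits a new $d$-dimensional system. If the new system is discarded, the operation reduces to $\Lambda$. The observable $|i\rangle\langle j|$ of the new system is pulled back to $K_iK_j^*=W_{ij}$.

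Repeating the operation $k$ times and finally discarding $A$ defines a channel $\Xi$ from $A$ to $B_1\ldots B_k$ with
\begin{equation}\label{pull}
\Xi^*\big(|i\rangle\langle j|_{B_m}\big)=(\Lambda^*)^{m-1}(W_{ij}).
\end{equation}
Consider the operator
\begin{equation}
D_k=\frac1k\,\Xi^*(\Omega)=\frac1k\sum_{m=0}^{k-1}(\Lambda^*)^m(W).
\end{equation}
Since $\Lambda^*$ is unital and completely positive, $0\leq D_k\leq\id$ and $\tr_BD_k=\id$. By Lemma 2,
\begin{equation}\label{Dk}
1-\tr\rho D_k\leq\delta+\tfrac92(k-1)\delta .
\end{equation}

For the bound on $E_k$ we use the Choi operator
\[
\sum_{I,J}\Xi^*(|I\rangle\langle J|)\otimes|I\rangle\langle J|\geq0 ,
\]
where $I,J$ run over the product basis of $B_1\ldots B_k$. By (\ref{pull}) its $AB_m$ marginal is $(\Lambda^*)^{m-1}(W)$. Averaging over permutations of the $B_m$ gives a symmetric extension of $D_k$. All the states $\sigma_t$ that Lemma 3 associates with $D_k$ are therefore $k$-extendible, and (\ref{Dk}) yields $E_k(\rho)\leq9k\delta/2$.

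For the bound on $E$ we take the measurement of Lemma 4 and put
\begin{equation}\label{Dsep}
D=\int\Xi^*\big(N(ds)\big)\otimes|\varphi_s\rangle\langle\varphi_s| .
\end{equation}
Again $0\leq D\leq\id$ and $\tr_BD=\id$, and now the associated states $\sigma_t$ are separable. Applying $\Xi^*$ to (\ref{meas}) and using (\ref{Dk}) and Lemma 3, we obtain for every $k$
\begin{equation}
E(\rho)\leq1-\tr\rho D\leq2\delta+9(k-1)\delta+\frac{2(d-1)}k .
\end{equation}
If $\delta=0$ we let $k\to\infty$. If $72d\delta\geq1$ there is nothing to prove, since $E\leq1$. Otherwise the choice $k=\lceil\sqrt{2(d-1)/(9\delta)}\,\rceil$ gives
\[
E(\rho)\leq2\delta+\sqrt{72(d-1)\delta}\leq\sqrt{72\,d\,\delta}.
\]
The last step uses $\sqrt{72d}-\sqrt{72(d-1)}\geq36/\sqrt{72d}\geq2\sqrt\delta$. \QED

The number $\tr\rho D$, with $D$ from (\ref{Dsep}), is the mean fidelity with which a measurement on $A$ predicts a pure state of $B$. For undistillable states a small conditional entropy thus retains its classical meaning: $A$ nearly determines $B$.

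\subsection{Majorization}

Let $\lambda_l$ and $\lambda_l^{(A)}$ be the eigenvalues of $\rho$ and $\rho_A$ in decreasing order, with $\lambda^{(A)}_{n+1}=0$. Let $\Pi_m$ project onto the first $m$ eigenvectors of $\rho_A$, and let $\omega_m=\Pi_mW\Pi_m/m$ be the corresponding filtered state.

\vspace{3pt}{\bf Theorem 3 }{\it If $\rho$ is one-copy undistillable, then for $1\leq m\leq n$
\begin{equation}\label{majo}
\sum_{l=1}^m\big(\lambda_l^{(A)}-\lambda_l\big)\geq\frac m2\big(\lambda_m^{(A)}-\lambda_{m+1}^{(A)}\big)R(\omega_m).
\end{equation}}

Hiroshima's theorem states that the left side is non-negative. As $\omega_n=\rho^{(0)}$, the right side for $m=n$ is strictly positive for every bound entangled state.

{\it Proof: } Write $a=\sum_lg_l\Pi_l$ with $g_l=\lambda_l^{(A)}-\lambda_{l+1}^{(A)}\geq0$. Let $P$ project onto the first $m$ eigenvectors of $b$. This is possible because $\dim{\cal H}'\geq\tr\,\Phi(\id)=n$. Then
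\[
\sum_{l=1}^m\lambda_l=\sum_{l=1}^ng_l\,\tr\big[P\Phi(\Pi_l)\big],\quad
\sum_{l=1}^m\lambda_l^{(A)}=\sum_{l=1}^ng_l\min\{l,m\}.
\]
Since $\Phi$ preserves the trace and $\Phi(\id)\leq\id$, we have $\tr[P\Phi(\Pi_l)]\leq\min\{l,m\}$. For $l=m$ the Cauchy--Schwarz inequality improves this to
\[
\tr\big[P\Phi(\Pi_m)\big]\leq m\sqrt{p(\omega_m)}\leq m\big(1-\delta(\omega_m)/2\big).
\]
It remains to apply Thm.~2 to $\omega_m$. \QED

\section{Low rank states and Werner states}\label{examples}

By the inequality $\frac12\|\rho-\sigma\|_1\leq(1-\|\sqrt\rho\sqrt\sigma\|_1^2)^{1/2}$ of Ref.~\cite{FG}, Thm.~1 gives for every one-copy undistillable $\rho$ a separable $\sigma$ with
\begin{equation}
\tfrac12\|\rho-\sigma\|_1\leq\big(288\,d\,S_1(B|A;\rho)\big)^{1/4}.
\end{equation}
The case $\alpha=0$ is a statement about ranks.

\vspace{3pt}{\bf Theorem 4 }{\it Let $\rho$ be one-copy undistillable with ${\rm rank}\,\rho\leq(1+\epsilon)\,{\rm rank}\,\rho_A$. Then
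\[
E(\rho^{(0)})\leq\sqrt{72\,d\,\epsilon},\qquad E_k(\rho^{(0)})\leq9k\epsilon/2 .
\]}

{\it Proof: } We have $S_0(B|A;\rho)\leq\log(1+\epsilon)\leq\epsilon$, so the claim follows from Thm.~1. \QED

For $\epsilon=0$ this is the separability theorem of Refs.~\cite{HLVC,CD}. For $\epsilon>0$ it allows the rank to exceed its minimum by a fixed fraction, however large $A$ is.

The hypothesis of Thm.~1 cannot be relaxed to the reduction criterion. Consider the Werner states \cite{Werner} of two qutrits,
\begin{equation}
\rho(w)=(1-w)\frac{P_+}6+w\frac{P_-}3,\qquad\frac12\leq w<1,
\end{equation}
where $P_\pm$ project onto the symmetric and antisymmetric subspaces. They have full rank and satisfy the reduction criterion strictly, so they pass every test in the last line of (\ref{chain}). Their conditional entropy is $h(w)+(1-w)\log2$, with $h$ the binary entropy, and it tends to zero as $w\to1$.

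On the other hand, separable states obey $\tr\,\sigma P_-\leq1/2$. Monotonicity of the fidelity under the measurement $\{P_+,P_-\}$ then gives
\[
E(\rho(w))\geq1-\big(\sqrt w+\sqrt{1-w}\big)/\sqrt2\ \longrightarrow\ 1-1/\sqrt2 .
\]
Hence (\ref{vN}) is violated for $w$ close to one. These states are well known to be distillable \cite{NPT}. The example shows that Thm.~1 detects an open set of states that both the reduction and the majorization criterion miss.

Finally, the linear dependence on $E_k$ is optimal. Take an entangled state $\tau$ with positive partial transpose, and $k$ such that $f=1-E_k(\tau)<1$. Let $\rho_t=(1-t)\pi+t\tau$, where $\pi$ is a pure product state whose $A$-part is orthogonal to the support of $\tau_A$. Then $\rho_t$ is undistillable and
\[
S_1(B|A;\rho_t)=t\,S_1(B|A;\tau).
\]
Pinching $A$ with respect to the two supports fixes $\rho_t$, preserves $k$-extendibility and does not decrease the fidelity. Therefore
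\begin{align*}
1-E_k(\rho_t)&\leq\max_{0\leq s\leq1}\Big[\sqrt{(1-t)(1-s)}+f\sqrt{ts}\Big]\\
&=\sqrt{1-t(1-f^2)} ,
\end{align*}
so that $E(\rho_t)\geq E_k(\rho_t)\geq t(1-f^2)/2$. Letting $t\to0$ rules out any bound of the form (\ref{vN}) with a power of $E_k$ or $E$ smaller than one.

\section{Conclusion}

The conditional entropies of a one-copy undistillable state, and the gaps in its majorization inequalities, bound the entanglement of the state or of a locally filtered version of it. The threshold below which the conditional entropy certifies distillability is thereby raised from zero to an explicit value that is positive for every entangled state.

For the distance from the $k$-extendible states the bound is independent of both dimensions and has the optimal exponent. For the distance from the separable states two questions remain open. We have shown only that the best exponent of $E$ lies between one and two, and we do not know whether the factor $d$ is necessary. That factor enters only through Lemma 4, so removing it would require a different way of measuring $A$.

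\end{document}
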